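# Regularizing normal crossings symplectic divisors and varieties with one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farajzadeh Tehrani, McLean and Zinger proved that every family of normal crossings symplectic divisors or varieties can be deformed to one admitting regularizations. We give a short, self-contained proof of their theorem, including its parametric, relative and noncompact cases. We first choose the tubular neighborhoods, and then fit the symplectic form to them by one explicit deformation, performed along all strata at once.

## 1. Introduction

Let $X$ be either

* **(D)** a manifold with a normal crossings divisor $V$, or
* **(V)** a normal crossings variety with singular locus $V$.

In both cases let $\Sigma$ be the singular locus of $V$, and let $\mathrm{Symp}^+$ be the space of symplectic forms for which the branches meet positively. A *regularization* is a compatible system of standard symplectic tubular neighborhoods of all intersections of branches. Section 2 recalls the definitions.

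**Theorem 1** ([FMZ2, Theorems 3.4 and 4.5]). *Let $X^*\subset X$ be open with $\overline{X^*}\cap\Sigma=\emptyset$. Let $B$ be a compact manifold, possibly with boundary, and let $N',N$ be open neighborhoods of $\partial B$ with $\overline{N'}\subset N$. Let $(\omega^t)_{t\in B}$ be a smooth family in $\mathrm{Symp}^+$, and let $(\mathcal R^t)_{t\in N}$ be a smooth family of $\omega^t$-regularizations.*

*Then there is a smooth family of 1-forms $(\mu^t_\tau)_{t\in B,\,\tau\in[0,1]}$ on $X$ with*
$$\mu^t_0=0,\qquad \operatorname{supp}\mu_\tau\subset (B-N')\times(X-X^*),\qquad \omega^t+d\mu^t_\tau\in \mathrm{Symp}^+,$$
*and a smooth family of $(\omega^t+d\mu^t_1)$-regularizations, $t\in B$, that agrees with $(\mathcal R^t)$ on the level of germs over $N'$.*

### Previous work

McLean [M, §5] showed that positively intersecting symplectic divisors can be made orthogonal and then given standard neighborhoods. Guadagni [G] constructed compatible symplectic neighborhoods of submanifolds that are already orthogonal. Zimhony [Z] constructed commuting smooth tubular neighborhoods for a large class of stratified spaces, and Karshon, Tukachinsky and Zimhony [KTZ] proved uniqueness theorems for their symplectic neighborhoods. These results do not give Theorem 1.

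The only proof of Theorem 1 that I know is that of [FMZ1, FMZ2]. The simple crossings case occupies [FMZ1, §§3–5]. It uses a three-stage deformation of forms on split vector bundles, stratified tubular neighborhood theorems, and an induction over strata that alternately deforms the form and extends a "weak regularization". The general case [FMZ2, §5] adds an induction over charts and concatenates possibly infinitely many deformations.

### What is new

The simplification comes from the fact that the tubular neighborhoods can be prescribed in advance. A *tube system* (§3) is the germ of a regularization with the symplectic condition omitted. It is *adapted* to a form where that condition holds.

**Theorem 2.** *Let $B$ be any manifold, possibly with boundary, and let $\omega=(\omega^t)_{t\in B}$ be a smooth family in $\mathrm{Symp}^+$. Let $T$ be any tube system on $B\times X$, adapted to $\omega$ at each point of a closed, possibly empty, set $A$. Then there is a smooth family of 1-forms $\mu_\tau$, with $\mu_0=0$ and all vanishing on a neighborhood of $A$, such that $\omega+d\mu_\tau\in\mathrm{Symp}^+$ for all $\tau$ and $T$ is adapted to $\omega+d\mu_1$ everywhere.*

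The deformation is
$$\omega_\tau=\phi_\tau^*\omega+d\sum_i(1-s_i^2)\lambda_i .$$
Here $\phi_\tau$ multiplies the coordinate normal to the $i$-th branch by a cutoff function $s_i$, and $\lambda_i$ is the standard primitive of the normal area form. The formula is symmetric in the branches, so self-crossings need no extra argument. It does nothing where $T$ is already adapted, which gives the relative statement. Its positivity reduces to the one-line identity (6).

The symplectic form is deformed only once. The one induction over strata concerns smooth data, and its step is a convex combination. Moser's argument is used only along smooth divisors. No result of [FMZ1, FMZ2] is used, and $B$ need not be compact.

### Borrowed ideas

Adding a fiberwise area form to a degenerate pullback is Thurston's device [T]. Identity (6) is a variant of McLean's observation [M, §5] that adding a normal area form preserves positivity. Descending through strata goes back to Mather [Ma]. Describing tubular neighborhoods by Euler fields follows [BLM, Z], and maps collapsing a neighborhood onto a stratified set appear in [Z, KTZ]. The final shrinking of domains follows the idea of [FMZ1, Lemma 5.8]. Logarithmic cutoffs are standard.

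## 2. Definitions

We restate the definitions of [FMZ2] in a notation covering both cases.

**Branches and sheets.** The space $X$ is covered by an atlas of *simple crossings (SC) charts*. These are open sets $U$ with finitely many labelled *branches* $Z_i$, which match locally on overlaps up to relabelling.

* In case (D), the $Z_i$ are transverse closed codimension 2 submanifolds of $U$ with union $V\cap U$.
* In case (V), the $Z_i$ are manifolds with union $U$. In each $Z_i$, the intersections $Z_i\cap Z_j$, $j\ne i$, are transverse closed codimension 2 submanifolds.

Put $Z_I=\bigcap_{i\in I}Z_i$. In case (D), the only *sheet* is $Z_\emptyset=U$. In case (V), the sheets are the $Z_i$, and index sets $I,J$ are always nonempty. Functions, maps and forms are given smoothly on each sheet, with equal restrictions to intersections of sheets. The set $\Sigma$ consists of the points on at least two branches in case (D), and on at least three in case (V).

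A closed 2-form $\omega$ lies in $\mathrm{Symp}^+$ if it is symplectic on every $Z_I$ and, in each sheet, the symplectic orientation of every $Z_I$ equals its orientation as an intersection of symplectically cooriented divisors.

**Normal bundles.** For $i\in I$, let $L_i\to Z_I$ be the normal bundle of $Z_I$ in $Z_{I-i}$, oriented by $\omega$. In case (D), put $N_I=\bigoplus_{i\in I}L_i$. In case (V), let $N_I$ be the union of the subbundles $\{v_i=0\}$ of this sum; these are the normal bundles of $Z_I$ in the sheets containing it. If $Z_I$ is itself a sheet, then $N_I=Z_I$ and there are no $L_i$. Write $\pi:N_I\to Z_I$ for the projection.

A metric $\rho_i$ and a metric connection $\nabla_i$ on $L_i$ determine a 1-form $\lambda_i$ on its total space. In an oriented orthonormal trivialization with fiber coordinate $z_i\in\mathbb C$ and $\nabla_i=d+\sqrt{-1}\,\alpha_i$, it is
$$\lambda_i=\tfrac12\big(\operatorname{Im}(\bar z_i\,dz_i)+|z_i|^2\alpha_i\big).\tag{1}$$

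**Regularizations.** An *$\omega$-regularization* in an SC chart consists of data $\mathcal R_I=(\Psi_I,(\rho_i,\nabla_i)_{i\in I})$ for every $I$. Here $\Psi_I:D_I\to U$ is defined on an open neighborhood $D_I\subset N_I$ of the zero section. The following are required for all $J\subset I$, on each sheet containing $Z_J$.

* **(R1)** $\Psi_I$ is an open embedding that induces the identity on $Z_I$ and on its normal bundle, and $\Psi_I^{-1}(Z_J)=D_I\cap\{v_j=0,\ j\in J\}$.
* **(R2)** Regard $N_I$ as a bundle over $\{v_j=0,\ j\in J\}$. Let $\mathfrak D\Psi_{I;J}$ be the normal derivative of $\Psi_I$ along this base, a bundle map to $N_J$. It preserves the metric and connection of each $L_j$, $j\in J$, and $\Psi_I=\Psi_J\circ\mathfrak D\Psi_{I;J}$ on $D_I$.
* **(R3)** $\mathfrak D\Psi_{I;J}(D_I)=D_J|_{Z_J\cap\Psi_I(D_I)}$.
* **(R4)** $\Psi_I^*\omega=\pi^*(\omega|_{Z_I})+\sum_{i\in I}d\lambda_i$.

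The compatibility of $\rho_i$ with $\omega|_{L_i}$ required in [FMZ2] follows from (R4) along the zero section. A regularization of $X$ consists of one in each chart of the atlas, with the data agreeing on overlaps wherever both are defined.

**Parameters.** From now on we work on $M=B\times X$ and write $\omega$ for the whole family. Everything depends smoothly on $t\in B$, and all maps preserve $t$. Forms, connections and $d$ are taken along $X$. We suppress $t$, and write $V$ and $Z_I$ also for their products with $B$.

## 3. Tube systems

Let $W=\mathbb R^{2m}\times\mathbb C^k$, with coordinates $(y,z)$, and let $W_I=\{z_i=0,\ i\in I\}$. By *coordinates* on an open subset of $M$ we mean a diffeomorphism onto an open subset of $B\times W$ in case (D), or of $B\times\bigcup_iW_i$ in case (V). We require that it take the branches to the $W_i$, and the symplectic orientation of each $Z_I$ to the standard orientation of $W_I$.

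**Lemma 3.** *Coordinates exist near every point $x$.*

*Proof.* Let $[k]=\{1,\dots,k\}$ label the branches through $x$, and ignore orientations at first. Case (D) is the inverse function theorem, and case (V) with $k=1$ is trivial. Consider case (V) with $k\ge2$.

A function $f$ given on a union of some of the $Z_I$, and smooth on each, extends to $X$ near $x$. To see this, extend it over one sheet at a time. On a sheet, by case (D), $f$ is already given on a union of coordinate subspaces. If $p_1,\dots,p_l$ are the commuting projections onto these, an extension is
$$\sum_{\emptyset\ne Q\subset[l]}(-1)^{|Q|+1}f\circ\prod_{q\in Q}p_q .$$

Let $y$ extend coordinates on $Z_{[k]}$. Let $z_i$ extend the function that is zero on $Z_i$ and is a $\mathbb C$-valued defining function for $Z_{[k]}$ on $Z_{[k]-i}$. By transversality, $(y,(z_j)_{j\ne i})$ are coordinates on $Z_i$ near $x$, and in them $Z_i\cap Z_j=\{z_j=0\}$.

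Finally, reflect coordinates so that the symplectic orientations of $Z_{[k]}$ and of the $Z_{[k]-i}$ are standard. In a sheet, the intersection orientation of $Z_I$ is that of $Z_{[k]}$ followed by the coorientations of the branches $i\notin I$. So the condition $\omega\in\mathrm{Symp}^+$ says exactly that all the symplectic orientations are now standard. ∎

A *framed chart* consists of coordinates together with real 1-forms $\alpha_1,\dots,\alpha_k$ on the $y$-space, depending on $t$. It gives the $i$-th branch a *tube*
$$T_i=(E_i,\ |z_i|^2,\ \lambda_i),$$
where $E_i$ is the Euler vector field of the $z_i$-plane and $\lambda_i$ is given by (1). We have
$$\lambda_j(E_i)=0,\qquad \mathcal L_{E_i}\lambda_j=\iota_{E_i}d\lambda_j=2\delta_{ij}\lambda_j.\tag{2}$$
Near a point $x$, the coordinates $z_i$ with $z_i(x)\neq0$ may be counted among the $y$. So we may always assume that the chart is *centered* at $x$, meaning $z(x)=0$.

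**Definition.** A *tube system* on a subset $A\subset M$ assigns to each $x\in A$ and each branch through $x$ a germ at $x$ of a tube. We require that, near each point of $A$, the whole assignment be induced by one framed chart. The system is *adapted* to $\omega$ at $x$ if, for each branch $i$ through $x$,
$$\iota_{E_i}\omega=2\lambda_i\quad\text{near }x.\tag{3}$$

Off $V$, a tube system carries no information and is always adapted. In case (D) there is no branch there, and in case (V) the only tube is $(0,0,0)$.

If two framed charts induce the same germs at $x$, they do so at all nearby points. Hence tube systems on a locally finite family of closed sets glue, provided they agree on intersections. We also use the following standard fact about germs, both of maps and of tube systems.

**(G)** *Suppose germs are given at the points of a closed subset $A$ of a metrizable space, and locally along $A$ they come from a single object. Then they come from a single object on a neighborhood of $A$.*

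Indeed, take a locally finite family of closed sets $F_a$ whose interiors cover $A$, each inside the domain of a local representative $\sigma_a$. The set of points of $F_a\cap F_b$ where $\sigma_a$ and $\sigma_b$ have different germs is closed and misses $A$. Remove all these sets from $\bigcup_a\operatorname{int}F_a$.

### Tube systems and regularizations

Through the differentials $dz_i$, a framed chart identifies $N_I$ with the union of the model sheets containing $W_I$. It therefore defines data $\mathcal R_I$: the map $\Psi_I$ is the identity in coordinates, $\rho_i=|z_i|^2$, and $\nabla_i=d+\sqrt{-1}\,\alpha_i$. The maps $\mathfrak D\Psi_{I;J}$ are also the identity in coordinates, so (R1) and (R2) hold locally.

**Lemma 4.** *Let $x\in Z_I$ lie in a framed chart.*

*(a) The germ of $\mathcal R_I$ at $x$ is determined by the germs of the tubes $T_i$, $i\in I$.*

*(b) If $I$ consists of all branches through $x$, then every germ of data $\mathcal R_I$ satisfying (R1) comes from some framed chart, and determines the germs of its tubes at $x$.*

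*(c) On a sheet containing $Z_I$, (R4) holds near $x$ if and only if (3) holds for all $i\in I$.*

*Proof.* (a) Let $g_s$ be the time $\log s$ flow of $E=\sum_{i\in I}E_i$. It multiplies each $z_i$, $i\in I$, by $s$, and so extends smoothly to $s=0$. Then $\Psi_I^{-1}(p)$ is the normal class of $\frac{d}{ds}g_s(p)|_{s=0}$. The pullbacks of $|z_i|^2$ and $\lambda_i$ by $\Psi_I$ give $\rho_i$ and, by (1), $\nabla_i$.

(b) Compose $\Psi_I^{-1}$ with oriented coordinates on $Z_I$ and oriented orthonormal trivializations of the $L_i$, and let the $\alpha_i$ be the connection forms. Whatever the choices, $T_i$ is the image under $\Psi_I$ of the Euler field, the squared norm and the form (1) of $L_i$.

(c) By (2), (R4) implies (3). Conversely, (3) implies that the closed form $\eta=\omega-\sum_{i\in I}d\lambda_i$ satisfies $\iota_E\eta=0$. Thus $\eta=g_s^*\eta$, and letting $s\to0$ gives $\eta=\pi^*(\omega|_{Z_I})$. ∎

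It follows that **an $\omega$-regularization determines a tube system adapted to $\omega$**. At each point $x$, take the tubes given by (b). By (R2), the framed chart in (b) induces $\mathcal R_J$ near $x$ for every $J\subset I$, so it also induces the tubes assigned to nearby points. Adaptedness follows from (c).

For the converse we need suitable partitions of unity. Fix a tube system $T$ on $M$, or on an open subset of $M$. Call a function $f$ *invariant* if $E_if=0$ near each point of each branch $Z_i$. A *box* at $x$ is a compact neighborhood of the form
$$K=\{(t,y)\in K',\ |z_1|,\dots,|z_k|\le\delta\}$$
in a framed chart that is centered at $x$ and induces $T$.

**Lemma 5.** *Suppose a box is given at every point. Then there are a locally finite family of boxes $K_a$, each obtained by shrinking a given one, and a partition of unity by invariant functions $\chi_a$ with $\operatorname{supp}\chi_a\subset\operatorname{int}K_a$.*

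*Proof.* In any box at $x$, take a product of bump functions $f(t,y)\prod_ig(|z_i|)$, with $g$ constant near $0$, that is supported in the interior and positive at $x$. It is invariant. Cover the space by compact sets having a locally finite family of neighborhoods. Cover each compact set by the positivity sets of finitely many such functions, using boxes inside its neighborhood. Divide each function by the sum of all of them. ∎

**Proposition 6.** *Every tube system on $M$ that is adapted to $\omega$ comes from a family of $\omega$-regularizations. Its domains can be taken arbitrarily small.*

*Proof.* The pairs $(x,I)$, where $I$ is a set of branches through $x$, form a manifold with components of various dimensions. Its part over an SC chart is $\bigsqcup_IZ_I$, and the $N_I$ form a bundle over it. By Lemma 4(a), the tube system gives the metrics and connections, and a germ of a map to $M$ at each point of the zero section. By (G), these germs come from one map $\Psi$ defined near the zero section. Every $\Psi_I$ will be a restriction of $\Psi$, so the data will agree on overlaps of SC charts.

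Fix an SC chart $U$, and take an invariant partition of unity $(\chi_a)$ on $B\times U$ from Lemma 5. Near each point of the zero section of $N_I$, conditions (R1), (R2) and (R4) hold, and $\chi_a\circ\Psi_I=\chi_a\circ\pi$ for all $a$. So all of this holds on a neighborhood $O_I$ of the zero section, which we may take as small as we like. (For injectivity of $\Psi_I$, apply (G) to its local inverses along $Z_I$.)

Choose $\delta_a>0$ such that, for each $I$, the set $O_I$ contains all $v\in N_I$ over $\operatorname{supp}\chi_a$ with every $|v_i|\le\delta_a$. Put
$$\delta=\sum_a\delta_a\chi_a,\qquad D_I=\{v\in N_I:\ |v_i|<\delta(\pi v)\ \text{for all }i\in I\}.$$
Then $D_I\subset O_I$, and only (R3) remains to be checked.

A point of $Z_J\cap\Psi_I(D_I)$ is $p=\Psi_I(v)$ for a unique $v\in D_I$, and $v_j=0$ for $j\in J$. Since $\mathfrak D\Psi_{I;J}$ is an isometry on each $L_j$, it maps the part of $D_I$ over $v$ onto the polydisc of radius $\delta(\pi v)$ over $p$. This polydisc is $D_J|_p$, because $\delta(\pi v)=\delta(p)$. ∎

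### Existence of tube systems

**Proposition 7.** *Every tube system on a closed set $A\subset M$ extends to $M$.*

*Proof.* Let $M_k$ be the closed set of points on at least $k$ branches. It is empty for large $k$, and there is nothing to define off $V$. So it suffices to extend a system from $A\cup M_{k+1}$ to $A\cup M_k$ when $M_k\subset V$.

By (G), the system extends to a closed neighborhood $A'$ of $A\cup M_{k+1}$. The closed set $M_k-\operatorname{int}A'$ is a locally finite union of compact sets $C_1,C_2,\dots$, each lying in the locus $\{z=0\}$ of some coordinates $(y,z_1,\dots,z_k)$. We extend over these sets one at a time. Let $C\subset C_n$ be the compact subset on which the system is already defined.

By (G) and Lemma 4(a), the system gives data $(\Psi',\rho_i',\nabla_i')$ for $I=[k]$ near $C$. Use the coordinates to regard $\Psi'$ as a map from the model to itself. Let $\chi(t,y)$ be a cutoff equal to $1$ near $C$ and supported where these data are defined. Near $\{z=0\}$ put
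$$\Psi=\chi\Psi'+(1-\chi)\,\mathrm{id}.$$
Both $\Psi'$ and $\mathrm{id}$ fix $\{z=0\}$ pointwise, induce the identity on its normal bundle in each sheet, and map each $W_J$ into itself. Hence so does $\Psi$. By the inverse function theorem on each $W_J$, the map $\Psi$ satisfies (R1) near each point of $\{z=0\}$.

Using cutoffs, extend the metrics $\rho'_i$ over $\{z=0\}$, and then extend the $\nabla_i'$ as metric connections, without changing either near $C$. By Lemma 4(b), these data define a tube system on $\{z=0\}\supset C_n$ that extends the one on $C$. ∎

## 4. The deformation

Let $K$ be a box at $x$, and let $\beta_1,\dots,\beta_k:K\to[0,1]$ be smooth. For $\tau\in[0,1]$ put
$$s_i=1-\tau\beta_i,\qquad \phi_\tau(y,z)=(y,s_1z_1,\dots,s_kz_k).$$
The map $\phi_\tau$ takes $K$ and each $Z_I\cap K$ into themselves. So the following formulas, applied on each sheet, define forms on $K$:
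$$\omega_\tau=\phi_\tau^*\omega+d\sum_i(1-s_i^2)\lambda_i,\tag{4}$$
$$\mu_\tau=\int_0^\tau\omega\big(\partial_\sigma\phi_\sigma,\ d\phi_\sigma(\cdot)\big)\,d\sigma+\sum_i(1-s_i^2)\lambda_i.\tag{5}$$
Clearly $\mu_0=0$, and the homotopy formula gives $\omega_\tau=\omega+d\mu_\tau$.

Call a constant 2-form on a model sheet *positive* if its top power is positive on every $W_J$ contained in that sheet. This is an open condition. By the definition of coordinates, $\omega$ is positive at the center $x$. Conversely, a closed form that is positive at every point of every sheet satisfies the conditions defining $\mathrm{Symp}^+$.

**Lemma 8.**

*(a) If $\iota_{E_i}\omega=2\lambda_i$ on $K$ for all $i$, then $\mu_\tau=0$.*

*(b) On an open set where $\beta_i=1$ and $E_i\beta_j=0$ for all $j$, we have $\iota_{E_i}\omega_1=2\lambda_i$.*

*(c) For every sufficiently small box $K$ at $x$ there is $c>0$ with the following property. If $|z_i|\,|d\beta_i|\le c$ on $K$ for all $i$, then $\omega_\tau$ is positive at every point of $K$, for all $\tau$.*

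*Proof.* (a) Since $s_i$ is real, (1) gives $\phi_\tau^*\lambda_i=s_i^2\lambda_i$. For $\tau<1$ all $s_i$ are positive, and differentiating (5) gives
$$\partial_\tau\mu_\tau=\sum_i\frac{\partial_\tau s_i}{s_i}\,\phi_\tau^*\big(\iota_{E_i}\omega-2\lambda_i\big)=0 .$$
The case $\tau=1$ follows by continuity.

(b) At $\tau=1$ we have $s_i=0$ and $E_is_j=0$ for all $j$ on this set. Hence $d\phi_1(E_i)=0$, and so $\iota_{E_i}\phi_1^*\omega=0$. By (2), contracting the second term of (4) with $E_i$ gives $2(1-s_i^2)\lambda_i=2\lambda_i$.

(c) Work on one sheet. Let $\Omega_i$ be the area form of the $z_i$-plane, and let $S$ be the linear map multiplying $z_i$ by a constant $s\in[0,1]$. We claim that if a constant form $\eta$ is positive, then so is
$$\eta'=S^*\eta+(1-s^2)\Omega_i.$$
On $W_J$ with $i\in J$, we have $\eta'=\eta$. On $W_J$ with $i\notin J$, of dimension $2n$, we use $\Omega_i^2=0$ to get
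$$(\eta')^n=s^2\,\eta^n+(1-s^2)\,n\,\Omega_i\wedge\eta^{n-1}.\tag{6}$$
The form $\Omega_i\wedge\eta^{n-1}$ has the sign of $\eta^{n-1}$ on $W_{J\cup i}$. So (6) is a convex combination of two positive volume forms, which proves the claim.

For a constant $s\in[0,1]^k$, let $m_s(y,z)=(y,s_1z_1,\dots,s_kz_k)$ and
$$\eta_s=m_s^*\omega+\sum_i(1-s_i^2)\,d\lambda_i.$$
At the center, $m_s(x)=x$ and $d\lambda_i=\Omega_i$. Applying the claim once for each $i$ shows that $\eta_s$ is positive at $x$. Since $[0,1]^k$ is compact, all the $\eta_s$ are positive throughout any sufficiently small box $K$. Their values then form a compact set of positive forms.

Now fix $p\in K$ and $\tau$, and let $s=(s_i(p))_i$. Then $\phi_\tau(p)=m_s(p)$, and the differentials of these two maps at $p$ differ only by the terms $z_i\,ds_i$. Also $|\lambda_i|\le\text{const}\cdot|z_i|$ on $K$. Therefore
$$|\omega_\tau-\eta_s|\le C\max_i|z_i|\,|d\beta_i|\quad\text{at }p,$$
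provided the maximum is at most $1$. The constant $C$ does not depend on $p$, $\tau$ or the $\beta_i$. Since positivity is open, (c) follows. ∎

### Proof of Theorem 2

At each point of $M$ choose a box small enough for Lemma 8(c). At points of $A$, require also that (3) hold throughout the box. At other points, require that the box miss $A$. Lemma 5 then gives boxes $K_a$ and an invariant partition of unity $(\chi_a)$.

Fix a smooth $\kappa:\mathbb R\to[0,1]$ with $\kappa=0$ on $(-\infty,0]$, $\kappa=1$ on $[2,\infty)$ and $|\kappa'|\le1$. For $\epsilon>0$ put
$$h_\epsilon(r)=\kappa\big(\epsilon\log(\epsilon/r)\big),\qquad h_\epsilon(0)=1 .$$
Then $h_\epsilon=1$ near $0$, $h_\epsilon=0$ on $[\epsilon,\infty)$, and $|rh_\epsilon'(r)|\le\epsilon$.

Given constants $\epsilon_b>0$, one for each box, define $\mu_\tau$ on $K_a$ by (5) with
$$\beta_i=\sum_b\chi_b\,h_{\epsilon_b}(|z_i|).$$
Let $e_a$ be the largest of the finitely many $\epsilon_b$ with $K_b\cap K_a\neq\emptyset$. Below we impose an upper bound on each $e_a$. Each $\epsilon_b$ is then subject to finitely many bounds, so all of them can be met at once.

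*The local forms agree.* Let $x\in K_a\cap K_{a'}$. The two charts give the same tubes near $x$ to the branches through $x$. On a small box at $x$ they therefore also give the same scalings of the corresponding $z_i$ by factors in $[0,1]$, since these scalings are flows of the $E_i$ and their limits. For the other branches of either chart, $|z_i|$ is bounded below near $x$. So if $e_a$ is small, their $\beta_i$ vanish near $x$ in $K_a\cap K_{a'}$, and they contribute nothing to (5).

Finitely many such neighborhoods cover $K_a\cap K_{a'}$, and finitely many $K_{a'}$ meet $K_a$. Thus, if every $e_a$ is small, the forms on the interiors of the boxes define a smooth family $\mu_\tau$ on $M$.

*The deformation stays in $\mathrm{Symp}^+$.* On $K_a$,
$$|z_i|\,|d\beta_i|\le e_a\Big(1+\sum_b|d\chi_b|\Big).$$
For small $e_a$, Lemma 8(c) applies.

*It vanishes near $A$.* By Lemma 8(a), $\mu_\tau=0$ on the interior of every box that meets $A$. These interiors cover $A$.

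*The system $T$ is adapted to $\omega_1$.* Let $x\in Z_i\cap\operatorname{int}K_a$. Near $x$ we have $\beta_i=\sum_b\chi_b=1$. For $j\ne i$ we have $E_i\beta_j=0$ near $x$, because the $\chi_b$ are invariant and $E_i|z_j|^2=0$. So Lemma 8(b) applies. ∎

## 5. Proof of Theorem 1

To keep the deformation away from $X^*$, we first adapt the tubes along the smooth part of $V$. This is the classical symplectic neighborhood theorem. We include Moser's argument [Mo] to obtain the relative form we need.

**Lemma 9.** *Let $T$ be a tube system on $M$. There is a tube system $T'$ on $B\times(X-\Sigma)$ that is adapted to $\omega$ and agrees with $T$ at each point of this set where $T$ is adapted.*

*Proof.* We need only consider points $x$ over $V-\Sigma$. In a small box at $x$, each sheet has a single normal coordinate, whose zero set is $V$. Apply (4) and (5) with all $\beta_i\equiv1$. By Lemma 8, the forms $\omega_\tau$ are symplectic near $x$, and $T$ is adapted to $\omega_1$ there.

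By (5), $\mu_\tau$ vanishes at each point of $V$, as a covector on each sheet. Hence so does the vector field $\xi_\tau$ defined on each sheet by
$$\iota_{\xi_\tau}\omega_\tau=-\partial_\tau\mu_\tau.$$
Its flow $\psi_\tau$ therefore exists near $x$ for all $\tau\in[0,1]$ and fixes $V$ pointwise. In particular, in case (V) the flows on the two sheets match. We have $\psi_1^*\omega_1=\omega$, so the pullback of the framed chart by $\psi_1$ is a framed chart whose tubes $\psi_1^*T_i$ satisfy (3) for $\omega$.

The germ of $\psi_1$ at $x$ depends only on the germs of $T$ and $\omega$. So these tubes define a tube system $T'$. If $T$ is adapted at $x$, then $\mu_\tau=0$ near $x$ by Lemma 8(a), and $\psi_1$ is the identity near $x$. ∎

*Proof of Theorem 1.* Consider the closed sets
$$A_0=\overline{N'}\times X,\qquad A_1=B\times\overline{X^*}.$$
The given regularizations determine a tube system on $A_0$ adapted to $\omega$. Extend it to a system $T$ on $M$ by Proposition 7, and let $T'$ be given by Lemma 9. Since $\overline{X^*}\cap\Sigma=\emptyset$, the system $T'$ is defined on $A_1$, and it agrees with $T$ on $A_0\cap A_1$. So $T|_{A_0}$ and $T'|_{A_1}$ glue to an adapted tube system on $A=A_0\cup A_1$. Extend this to a system $T''$ on $M$, again by Proposition 7.

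Apply Theorem 2 to $T''$ and $A$. The resulting forms $\mu_\tau$ vanish near $A$, so they have the required support. They also satisfy $\mu_0=0$ and $\omega+d\mu_\tau\in\mathrm{Symp}^+$. The symplectic orientations do not change along the deformation, and $T''$ is adapted to $\omega+d\mu_1$. By Proposition 6, $T''$ comes from a family of $(\omega+d\mu_1)$-regularizations. Over $N'$ this family has the same tube system as the given one, and hence the same germs, by Lemma 4(a). ∎
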